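\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbf{A}}

\begin{document}

\title{Backward uniqueness in the whole space without Carleman inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the backward uniqueness theorem of Wu and Zhang
for parabolic operators with Lipschitz coefficients and solutions growing like
$e^{N|x|^\alpha}$, $0\leq\alpha\leq2$. After multiplication by one fixed weight, the
theorem follows from the classical energy quotient argument, with the time derivative
replaced by the derivative along a vector field.
\end{abstract}

\section{Introduction}

On the strip $\R^n\times[0,1]$ we consider the operator
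$$
P=\partial_t+\nabla\cdot(\A\nabla),
$$
whose coefficient matrix $\A=(a^{ij}(x,t))$ is real, symmetric and uniformly elliptic:
\begin{equation}\label{ell}
\lambda|\xi|^2\leq\A\xi\cdot\xi\leq\Lambda|\xi|^2\quad(\xi\in\R^n),\qquad 0<\lambda\leq\Lambda.
\end{equation}
Backward uniqueness means that a solution of $|Pu|\leq N(|u|+|\nabla u|)$ which is zero at
$t=0$ stays zero. Some restriction at infinity is necessary: by Tychonoff's example
\cite{Ty}, growth like $e^{N|x|^\alpha}$ can be allowed only for $\alpha\leq2$.

Lions and Malgrange \cite{LM} treated square integrable solutions and coefficients which
are Lipschitz in time. For growing solutions and variable coefficients, Wu and Zhang
studied first the half space \cite{WZ1} and then the whole space \cite{WZ}. Put
$\langle x\rangle=(1+|x|^2)^{1/2}$. The purpose of this paper is to give a simpler proof of
their result \cite[Theorem 1.1]{WZ}, which reads as follows.

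\begin{Theorem}\label{main}
Let $\alpha\in[0,2]$, $\beta=\max\{0,\alpha-1\}$ and $E,M,N>0$. Let $\A$ satisfy
(\ref{ell}) and
\begin{equation}\label{lip}
|\nabla a^{ij}|+|\partial_ta^{ij}|\leq M,\qquad|\nabla a^{ij}|\leq E\langle x\rangle^{-\beta}
\end{equation}
in $\R^n\times[0,1]$. Let $u$ be a solution of
\begin{equation}\label{ineq}
|Pu|\leq N(|u|+|\nabla u|),\qquad u(\cdot,0)=0,
\end{equation}
such that
\begin{equation}\label{growth}
|u|\leq Ne^{N|x|^\alpha}\qquad\text{or}\qquad e^{-N|x|^\alpha}u\in L^2(\R^n\times[0,1]).
\end{equation}
Then $u\equiv0$.
\end{Theorem}

\begin{Remark}
We write $|u|_*=|u|+|\nabla u|+|\nabla^2u|+|\partial_tu|$. Solutions are understood in the
usual sense, $|u|_*\in L^2_{loc}(\R^n\times[0,1))$, so that $t\mapsto u(\cdot,t)$ is
continuous in $L^2_{loc}(\R^n)$. Weak and classical solutions of (\ref{ineq}) belong to
this class, by interior $L^2$ regularity \cite[Chapter III]{LSU} applied to their extension
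by zero to $t<0$.
\end{Remark}

It will be enough to consider $\alpha\in[1,2]$. Given $m\geq1$ and
$0<T\leq(1+36\Lambda m)^{-1}$, we define on $\R^n\times[0,T]$
$$
\rho=m\langle x\rangle^\alpha,\qquad\phi=\Big(3-\frac tT\Big)\rho,\qquad
b=2\A\nabla\phi,\qquad V=\frac\rho T-\A\nabla\phi\cdot\nabla\phi,
$$
$$
X=\partial_t+b\cdot\nabla,\qquad S=-\nabla\cdot(\A\nabla)+V.
$$
The product rule gives
\begin{equation}\label{conj}
e^{-\phi}P(e^\phi w)=Xw-Sw+\tfrac12(\nabla\cdot b)w.
\end{equation}
The next proposition says that $X$ may be used in place of $\partial_t$ when energies are
differentiated. Here $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\R^n)$. The letter $C$
denotes constants independent of $x$ and $t$. They may depend on $m$ and $T$, and their size
never matters.

\begin{Proposition}\label{energy}
Let $\alpha\in[1,2]$, and let (\ref{ell}) and (\ref{lip}) hold in $\R^n\times[0,T]$. Then
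\begin{equation}\label{pos}
V\geq\rho\geq1,\qquad|\nabla\phi|^2\leq CV,\qquad|\nabla b|\leq C.
\end{equation}
If $\rho|w|_*\in L^2(\R^n\times(0,T))$, then the functions
$$
H(t)=\int_{\R^n}w^2dx,\qquad D(t)=\int_{\R^n}(\A\nabla w\cdot\nabla w+Vw^2)\,dx
$$
have absolutely continuous representatives on $[0,T]$, and almost everywhere
\begin{equation}\label{HD}
|H'-2(Xw,w)|\leq CH,\qquad|D'-2(Xw,Sw)|\leq CD.
\end{equation}
\end{Proposition}

The proof in \cite{WZ} rests on a Carleman inequality with two parameters and a singular
weight, derived from an identity of Escauriaza and Fern\'andez \cite{EF}. There a function
containing $a^{ij}$ has to be differentiated twice, so the coefficients are mollified and the
resulting errors estimated. Two observations let us omit all of this. First, the unbounded
potential $V$ is positive, so it can be made part of the energy $D$, which then bounds every
error term. Second, $\nabla\cdot b$ is bounded, so the last term of (\ref{conj}) can be moved
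to the right-hand side, and $\A$ is differentiated only once.

The quotient $D/H$ goes back to Agmon and Nirenberg \cite{AN} and Bardos and Tartar
\cite{BT}. Poon \cite{Po} used it with a Gaussian weight for the heat operator; see
\cite{SW} for the Ornstein--Uhlenbeck operator and growing solutions. The idea of applying it
to the symmetric part of a conjugated operator is taken from Escauriaza, Kenig, Ponce and
Vega \cite{EKPV}; see also Phung \cite{Ph}. Closest in purpose is the work of Kotschwar
\cite{Ko}, whose quotient argument covers smooth coefficients and growth $e^{N|x|}$, where
the drift created by the weight is bounded. Weights with $V\geq0$ are familiar from forward
uniqueness \cite{Ar}. The weight $\langle x\rangle^\alpha/t$ of \cite{WZ} is of this kind,
and the bounds (\ref{rho}) below are used there too. Our contribution is to show that the
quotient method gives all of Theorem \ref{main}, including the range $1<\alpha\leq2$, in
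which the drift is unbounded.

Section 2 deduces Theorem \ref{main} from Proposition \ref{energy}, which is proved in
Section 3.

\section{Proof of the main result}

If $\alpha<1$, then $|x|^\alpha\leq1+|x|$, so the hypotheses also hold with $\alpha=1$, the
same $\beta=0$, and a larger $N$. From now on $\alpha\in[1,2]$ and $\beta=\alpha-1$.

We first transfer the growth condition to the derivatives of $u$. This uses only the
standard interior $L^2$ estimate, whose proof we include for completeness.

\begin{Lemma}\label{reg}
Let $u$ be as in Theorem \ref{main} and let $m=16N+2$. Then
$e^{-\rho}|u|_*\in L^2(\R^n\times(0,s))$ for every $s\in(0,1)$.
\end{Lemma}

\begin{proof}
For $t<0$ set $u=0$ and $\A(x,t)=\A(x,0)$. Let $\|\cdot\|_2$ be the norm of
$L^2(\R^n\times(-1,1))$. For $z\in C_0^\infty(\R^n\times(-1,1))$, integration by parts gives
$\iint Pz\,\Delta z=\iint\partial_l(a^{ij}\partial_jz)\,\partial_{il}z$, and hence
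$$
\|\nabla^2z\|_2\leq C(\|Pz\|_2+\|\nabla z\|_2).
$$
By density we may take $z=\eta^2u$. Here $\eta\in C_0^\infty(B_{2k}\times(-1,1))$ satisfies
$0\leq\eta\leq1$, equals $1$ on $B_k\times[0,s]$, and has derivatives bounded independently
of the integer $k\geq1$. Put $K=\|u\|_{L^2(B_{2k}\times(0,1))}$. By (\ref{ineq}) we get
$\|\eta^2\nabla^2u\|_2\leq C(K+\|\eta\nabla u\|_2)$, and therefore
$$
\|\eta\nabla u\|_2^2=\iint\Big(\tfrac12u^2\Delta(\eta^2)-\eta^2u\Delta u\Big)
\leq CK(K+\|\eta\nabla u\|_2).
$$
Thus $\|\eta\nabla u\|_2+\|\eta^2\nabla^2u\|_2\leq CK$. Using (\ref{ineq}) to bound
$\partial_tu$, we obtain
$$
\big\||u|_*\big\|_{L^2(B_k\times(0,s))}\leq CK\leq Ce^{8Nk^\alpha},
$$
with $C$ independent of $k$, because either case of (\ref{growth}) implies
$e^{-2N|x|^\alpha}u\in L^2$. On the shell $k-1\leq|x|<k$ we have
$k\leq\sqrt2\langle x\rangle$, so $\rho\geq(8N+1)k^\alpha$. Summing over the shells proves
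the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $u\not\equiv0$, and take $m$ from Lemma \ref{reg}.

\textbf{Step 1.} The set $\{t\in[0,1):u(\cdot,t)\neq0\}$ is open, is nonempty and does not
contain $0$. Move the origin of time to the left endpoint of one of its components. Then for
some small $T\leq(1+36\Lambda m)^{-1}$,
$$
u(\cdot,0)=0,\qquad u(\cdot,t)\neq0\ \text{ for }0<t\leq T,\qquad
e^{-\rho}|u|_*\in L^2(\R^n\times(0,T)).
$$
Let $w=e^{-\phi}u$. Since $\phi\geq2\rho$ and the derivatives of $\phi$ grow polynomially,
$\rho|w|_*\leq Ce^{-\rho}|u|_*$. Hence Proposition \ref{energy} applies to $w$. Also
$w\in C([0,T];L^2(\R^n))$, so $H(0)=0$ and $H>0$ on $(0,T]$.

\textbf{Step 2.} Let $f=Xw-Sw$. By (\ref{conj}), (\ref{ineq}) and (\ref{pos}),
\begin{equation}\label{f}
|f|\leq N\big(|w|+|\nabla w+w\nabla\phi|\big)+C|w|\leq C\big(|\nabla w|+V^{1/2}|w|\big).
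\end{equation}
Thus, for almost every $t$,
\begin{equation}\label{basic}
\|f\|^2\leq CD,\qquad H\leq D=(Sw,w).
\end{equation}

\textbf{Step 3.} The quotient $Q=D/H$ is locally absolutely continuous on $(0,T]$. Let
$g=Sw-Qw$. Then $(g,w)=0$ and $Xw=g+f+Qw$. By (\ref{HD}) and (\ref{basic}),
\begin{align*}
HQ'=D'-QH'&\geq2(Xw,g)-CD\\
&=2\|g\|^2+2(f,g)-CD\geq-\tfrac12\|f\|^2-CD\geq-CD.
\end{align*}
So $Q'\geq-CQ$, and $Q\leq e^{CT}Q(T)$ on $(0,T]$. Again by (\ref{HD}) and (\ref{basic}),
$$
H'\leq2D+2(f,w)+CH\leq CD=CQH.
$$
Since $Q$ is bounded and $H(0)=0$, Gronwall's inequality gives $H(T)=0$. This contradicts
Step 1.
\end{proof}

\begin{Remark}
The proof also works if only $|Pu|\leq N(\langle x\rangle^{\alpha/2}|u|+|\nabla u|)$. The
final bound in (\ref{f}) still holds because $\langle x\rangle^\alpha\leq V$, and in Lemma
\ref{reg} one replaces $K$ by $kK$, which does not affect the summation.
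\end{Remark}

\section{Proof of the energy inequalities}

\begin{proof}[Proof of Proposition \ref{energy}]
We have $|\nabla\rho|\leq2m\langle x\rangle^{\alpha-1}$. Since $\alpha\leq2$ and
$\beta=\alpha-1$,
\begin{equation}\label{rho}
|\nabla\rho|^2\leq4m\rho,\qquad|\nabla^2\rho|\leq C,\qquad|\nabla\rho||\nabla a^{ij}|\leq2mE.
\end{equation}
The decay of $\nabla a^{ij}$ enters only through the last inequality.

\medskip
\textbf{Estimates of $b$ and $V$.}
By (\ref{rho}), $|\nabla\phi|^2\leq36m\rho$. The choice of $T$ then gives
$\rho\leq V\leq\rho/T$, and so $|\nabla\phi|^2\leq CV$. Next, $|b|\leq C|\nabla\rho|$, and by
(\ref{rho}) and (\ref{lip}) the functions
$$
\partial_ib^l=2\partial_ia^{lj}\partial_j\phi+2a^{lj}\partial_{ij}\phi,\qquad
Xa^{ij}=\partial_ta^{ij}+b\cdot\nabla a^{ij}
$$
are bounded. In particular (\ref{pos}) holds. Since
$X\nabla\phi=-\nabla\rho/T+(\nabla^2\phi)b$, we have
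$$
XV=\frac2T\,b\cdot\nabla\rho-(X\A)\nabla\phi\cdot\nabla\phi-(\nabla^2\phi)b\cdot b,
$$
and each term is bounded in absolute value by $C|\nabla\rho|^2\leq CV$. Altogether,
\begin{equation}\label{along}
|\nabla b|+|X\A|\leq C,\qquad|XV|\leq CV.
\end{equation}

\textbf{Estimates of $H'$ and $D'$.}
If $F$ is Lipschitz with compact support in $\R^n\times[0,T]$, then
$\int\nabla\cdot(Fb)\,dx=0$, and so
\begin{equation}\label{transport}
\frac d{dt}\int F\,dx=\int(XF+F\,\nabla\cdot b)\,dx.
\end{equation}
Suppose first that $w\in C_0^\infty(\R^n\times[0,T])$. The choice $F=w^2$ gives
\begin{equation}\label{idH}
H'=2(Xw,w)+\int(\nabla\cdot b)w^2dx.
\end{equation}
Now take $F=\A\nabla w\cdot\nabla w+Vw^2$. As
$X\partial_iw=\partial_iXw-\partial_ib^l\partial_lw$, we have
$$
XF+F\,\nabla\cdot b=2\A\nabla w\cdot\nabla(Xw)+2Vw\,Xw+R,
$$
where
$$
R=(X\A)\nabla w\cdot\nabla w-2a^{ij}\,\partial_ib^l\,\partial_jw\,\partial_lw
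+(XV)w^2+F\,\nabla\cdot b.
$$
The function $Xw$ is Lipschitz, so (\ref{transport}) and an integration by parts give
\begin{equation}\label{idD}
D'=2(Xw,Sw)+\int R\,dx.
\end{equation}

A general $w$ is a limit of functions in $C_0^\infty(\R^n\times[0,T])$ in the norm
$\|\rho|w|_*\|_{L^2(\R^n\times(0,T))}$: cut off in $x$, reflect evenly at $t=0$ and $t=T$,
and smooth by convolution. The integrands in $H$, in $D$ and on the right of (\ref{idH}) and
(\ref{idD}) are quadratic forms in $(w,\nabla w,\nabla^2w,\partial_tw)$ with coefficients
bounded by $C\rho^2$. Hence all these functions of $t$ converge in $L^1(0,T)$. It follows
that $H,D\in W^{1,1}(0,T)$ and that both identities remain valid.

Finally, (\ref{along}) gives $|\nabla\cdot b|\leq C$ and $|R|\leq CF$, so (\ref{idH}) and
(\ref{idD}) imply (\ref{HD}).
\end{proof}

\end{document}
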